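# Admissible Dissipation and Self-Sustained Oscillations in Nonlinear Contact Hamiltonian Systems: Theory and Application to the Duffing Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which dissipative motions are produced by contact Hamiltonians $H=\frac12|p|^2+V(q)+\Gamma(s)$. Every sustained motion with a smooth damping coefficient, including every nonzero Van der Pol trajectory, is generated exactly by some smooth contact potential $\Gamma$. A single potential generates arcs of at most countably many Van der Pol orbits. In any dimension, a potential that is unbounded on $[0,\infty)$ has no self-sustained attractor. Periodic potentials do produce attracting cycles, and the action $\oint p\cdot dq$ of each is an integer multiple of the period of $\Gamma$. For one degree of freedom, a periodic motion with nonzero mean damping can be approximated, together with its damping, by such cycles if and only if that mean is positive. For the unforced contact Duffing oscillator with quadratic potential, we strengthen linear stability to convergence from almost every initial state. We also exhibit sinusoidal potentials that make the same oscillator self-sustained.

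## I. Introduction

The damping of an oscillator decides whether it comes to rest or settles into a persistent rhythm. A geometric theory of dissipation should therefore be judged by the motions and attractors that it can produce.

Contact Hamiltonian mechanics describes dissipation by adding a coordinate $s$ to phase space [1,2]. Its flows preserve a smooth measure away from the zero level of the Hamiltonian [3,4], and their equilibria and local bifurcations have been studied systematically [5]. Global attractors are known for Hamiltonians that are strictly monotone in $s$ [6], while asymptotic orbits have been constructed variationally beyond that setting [7]. The inverse problem has been considered as well [8]. In particular, Liénard equations are subsystems of contact flows, although in that construction $s$ serves as the velocity and the Hamiltonian is not of mechanical type [9].

Mechanical Hamiltonians with a nonlinear contact potential are less well understood. Bravetti, Seri and Zadra integrated the harmonic oscillator with quadratic $\Gamma$ and observed convergence to its stable equilibrium [10]. Vijayan, Sathishkumar and Kaleeswaran treated general $\Gamma$ [11]. Their structural theorem says that the damping force is $-\Gamma'(s)p$, with a coefficient that contains neither $q$ nor $p$. On this basis they placed Van der Pol and amplitude-dependent damping outside the framework. They also found the linear stability of the equilibria of the contact Duffing oscillator.

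That theorem restricts the formula for the force. It leaves open which motions occur, because along a solution $s$ depends on the history of $q$ and $p$. It also leaves open whether an autonomous contact potential can sustain an oscillation.

We address both questions. Theorem 1 is a sharp structural theorem for trajectories. Theorem 2 excludes self-sustained attractors for unbounded potentials, among them all the examples of [10,11]. Theorems 3 and 4 give a quantization rule and an existence criterion for the attracting cycles of periodic potentials. Action rules for limit cycles have appeared before in other dissipative models [12,13]. Here the rule is exact, and its unit is the period of $\Gamma$.

We then turn to the Duffing oscillator. Theorem 5 proves almost global stability for a class of convex potentials, which covers the unforced quadratic models of [10,11]. Theorem 6 gives an explicit self-sustained contact Duffing oscillator. All results are analytical.

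## II. Contact Hamiltonian Framework

### A. Equations of motion and balance laws

Write $z=(q,p)\in\mathbb R^{2n}$ and $x=(z,s)$, with contact form $ds-p\cdot dq$. Let

$$H=H_0(z)+\Gamma(s),\qquad H_0=\tfrac12|p|^2+V(q),\qquad D=\Gamma',$$

where $V\in C^\infty(\mathbb R^n)$ and $\Gamma\in C^2(\mathbb R)$. The contact Hamiltonian equations are

$$\dot q=p,\qquad \dot p=-\nabla V(q)-D(s)p,\qquad \dot s=\tfrac12|p|^2-V(q)-\Gamma(s). \tag{1}$$

They imply the standard identities

$$\dot H_0=-D|p|^2,\qquad \dot s=|p|^2-H,\qquad \dot H=-DH. \tag{2}$$

Thus $H(t)=H(0)\exp(-\int_0^tD)$, and the sign of $H$ is conserved. We denote the local flow by $\phi_t$ and the forward lifetime of $x$ by $t_+(x)$.

### B. Invariant measure

The divergence of (1) is $-(n+1)D$. By (2), the measure

$$d\nu=|H|^{-(n+1)}\,dq\,dp\,ds$$

is invariant on $\{H\ne0\}$, as found in [3]. The set $\{H=0\}$ is Lebesgue-null, since it meets each $p$-fibre in at most a sphere. Hence "almost every" has the same meaning for $\nu$ and for Lebesgue measure.

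The following estimate is a form of Hopf's classical argument for wandering sets.

**Lemma 1.** *Let $B\subset\{H\neq0\}$ be a Borel set in which no orbit spends a total time greater than $\tau$. For a Borel function $g\ge0$, put $I_g(x)=\int_0^{t_+(x)}g(\phi_tx)\,dt$. Then*

$$\int_B I_g\,d\nu\le\tau\int g\,d\nu. \tag{3}$$

*In particular, if $\int g_k\,d\nu\to0$, then $\liminf_k I_{g_k}=0$ almost everywhere on $B$.*

**Proof.** By Tonelli's theorem and the substitution $y=\phi_tx$, the left side of (3) equals

$$\int g(y)\,\big|\{t>0:\phi_{-t}y\text{ is defined and lies in }B\}\big|\,d\nu(y).$$

The second factor is at most $\tau$. The last assertion follows from Fatou's lemma. ∎

## III. Admissible Contact Dissipation

This section identifies the motions that contact potentials generate, and then asks which of them can attract.

### A. Realization of damped motions

Along any one trajectory, a smooth damping force $-\widetilde D(q,p,t)p$ gives equations of the form

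$$\dot q=p,\qquad \dot p=-\nabla V(q)-\gamma(t)p, \tag{4}$$

with $\gamma$ smooth. We say that $\Gamma$ *generates* $z(t)$ if $(z(t),s(t))$ solves (1) for some $s(t)$. By uniqueness, $p$ cannot vanish on an interval along a nonconstant solution of (4).

**Theorem 1 (Structural theorem for trajectories).**

*(a) Let $z$ solve (4) on a compact interval, or on $[0,\infty)$ with $\int_0^\infty|p|^2dt=\infty$. Then some $\Gamma\in C^\infty(\mathbb R)$ generates $z$, with $D(s(t))=\gamma(t)$. Any countable family of solutions on compact intervals is generated by a single smooth potential.*

*(b) Let $n=1$, and let $f\in C^1(\mathbb R)$ be constant on no interval. For each $\Gamma\in C^2(\mathbb R)$, at most countably many nonconstant orbits of*

$$\ddot q+f(q)\dot q+V'(q)=0$$

*contain an arc generated by $\Gamma$.*

**Proof.** (a) Let the time interval start at $0$, and define

$$h(t)=-\exp\Big(-\int_0^t\gamma\Big),\qquad s(t)=\int_0^t\big(|p|^2-h\big).$$

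Since $h<0$, we have $\dot s>0$. Thus $s$ is a diffeomorphism onto a compact interval or onto $[0,\infty)$. On this image set

$$\Gamma(s(t))=h(t)-H_0(z(t)),$$

and extend $\Gamma$ smoothly to $\mathbb R$. Differentiation gives

$$\Gamma'(s)\,\dot s=-\gamma h+\gamma|p|^2=\gamma\,\dot s.$$

Hence $D(s(t))=\gamma(t)$. Also $H=h$ along the curve, so $\dot s=|p|^2-H$, and (1) holds.

Translating $s$ and $\Gamma$ together preserves (1). For a countable family, place the corresponding compact $s$-intervals one after another with unit gaps, and interpolate smoothly across the gaps.

(b) A generated arc has a subarc on which $p\ne0$ and $f'(q)\neq0$. There $\Gamma'(s)=f(q)$, and differentiation gives

$$\Gamma''(s)\big[\tfrac12p^2-V(q)-\Gamma(s)\big]=f'(q)p\neq0. \tag{5}$$

So $\dot s\ne0$, and $s$ takes a rational value $r$ on the subarc.

At that instant $f(q)=\Gamma'(r)$ and $f'(q)\neq0$. Such values of $q$ are isolated, hence countable. For each pair $(r,q)$, equation (5) is a quadratic in $p$ with nonzero leading coefficient. Every orbit in question therefore passes through one of countably many points. ∎

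For the Van der Pol oscillator, $V=q^2/2$ and $f=\mu(q^2-1)$ with $\mu>0$. Every nonzero solution approaches the limit cycle, so part (a) reproduces it exactly for all $t\ge0$. Part (b) shows that no potential reproduces an open family of these solutions, whatever initial values of $s$ are assigned to them. By part (a), the countability bound is optimal.

Amplitude-dependent damping behaves differently. Let $F$ be smooth and bounded between two positive constants, and solve $\Gamma'=F(-\Gamma)$. Then $\Gamma$ is a bijection of $\mathbb R$, so every $z$ has one lift to the attracting invariant surface $H=0$. On that surface $D=F(H_0)$. One potential thus generates *all* motions with damping force $-F(H_0)p$.

### B. Unbounded contact potentials

Call a compact Lebesgue-null set $C\subset\mathbb R^{2n}$ a *self-sustained attractor* if a set of initial states of positive measure satisfies

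$$t_+=\infty,\qquad \operatorname{dist}(z(t),C)\to0,\qquad \liminf_{t\to\infty}\frac1t\int_0^t|p|^2>0.$$

The definition covers attracting cycles, tori and strange attractors of zero volume with positive mean kinetic energy. No bound on $s$ is assumed. Call a motion *recurrent* if $z(t_k)\to z(0)$ for some $t_k\to\infty$.

**Theorem 2 (Obstruction to self-oscillation).**

*(a) If $\Gamma$ is unbounded on $[0,\infty)$, there is no self-sustained attractor.*

*(b) Suppose that $\Gamma$ is also unbounded on $(-\infty,0]$. Then almost every initial state with $t_+=\infty$ and bounded $z(t)$ either has recurrent motion or satisfies*

$$\frac1t\int_0^t|p|^2=O\big(t^{-1/(n+1)}\big).$$

**Proof.** Fix a closed ball $K\subset\mathbb R^{2n}$, an open ball $U$ and an integer $\tau\ge1$. Let $B$ consist of the states with $H\ne0$ and $t_+=\infty$ such that

$$z(t)\in K\ \ (t\ge0),\qquad z(0)\in U,\qquad z(t)\notin U\ \ (t\ge\tau).$$

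Any two visits of an orbit to $B$ are less than $\tau$ apart, so Lemma 1 applies. Countably many such sets cover all states with $H\neq0$ whose motion is global, bounded and nonrecurrent. We work in one of them, and use the following consequence of (2) and Hölder's inequality:

$$\frac1t\int_0^t|p|^2\le\frac{s(t)-s(0)}t+\Big(\frac1t\int_0^t|H|^{n+1}\Big)^{1/(n+1)}. \tag{6}$$

*Step 1: bounds on $s$.* Choose $a_k\to+\infty$ with $|\Gamma(a_k)|\to\infty$. Let $J_k$ be an interval around $a_k$, of length at most one, on which $|\Gamma-\Gamma(a_k)|\le1$. Regarding $\dot s$ as a function on phase space, put

$$g_k=|J_k|^{-1}\,|\dot s|\,\mathbf 1_{K\times J_k}.$$

On $K\times J_k$, both $|\dot s|$ and $|H|$ equal $|\Gamma(a_k)|+O(1)$. Therefore

$$\int g_k\,d\nu=O(|\Gamma(a_k)|^{-n})\to0.$$

An orbit from $B$ with $\sup s=\infty$ crosses $J_k$ for all large $k$, so $I_{g_k}\ge1$ for those $k$. By Lemma 1, $s$ is bounded above for almost every state of $B$. Under the hypothesis of (b), the same argument bounds $s$ below.

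*Step 2: proof of (b).* For each integer $S$, the function $g=|H|^{n+1}\mathbf 1_{K\times[-S,S]}$ has finite $\nu$-integral. By (3) and Step 1,

$$\int_0^\infty|H|^{n+1}dt<\infty \tag{7}$$

for almost every state of $B$. Now (6) gives (b).

*Step 3: proof of (a).* Let $C$ be compact and null. The states with $z(0)\in C$ form a null set, and all other states attracted to $C$ are nonrecurrent. By (b), we may assume that $\Gamma$ is bounded on $(-\infty,0]$.

Let $B_S\subset B$ consist of the states attracted to $C$ with $s(0)\ge-S$ and $\sup s\le S$. Their orbits satisfy $|\dot s|\le M$ for a common constant $M$. Let $C_\varepsilon$ be the $\varepsilon$-neighbourhood of $C$. Applying (3) to $|H|^{n+1}\mathbf 1_{C_\varepsilon\times[-S-Mt,S]}$ gives

$$\int_{B_S}\frac1t\int_0^t|H|^{n+1}\mathbf 1_{C_\varepsilon}(z)\,dt'\,d\nu\le\tau|C_\varepsilon|\Big(M+\frac{2S}t\Big).$$

Each of these orbits eventually stays in $C_\varepsilon$. Fatou's lemma therefore yields

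$$\int_{B_S}\liminf_{t\to\infty}\frac1t\int_0^t|H|^{n+1}dt'\,d\nu\le\tau M|C_\varepsilon|.$$

The right side tends to zero with $\varepsilon$. By (6), $\liminf t^{-1}\int_0^t|p|^2=0$ almost everywhere on $B_S$. By Step 1, the sets $B_S$ exhaust the attracted part of $B$ up to a null set. ∎

Theorem 2 applies to every nonconstant polynomial and to $\lambda s+\alpha\tanh s$ with $\lambda\ne0$, for every $V$ and $n$. Its closest antecedent is the conservative–dissipative decomposition of Allais and Arnaud for conformal Hamiltonian flows on compact manifolds [14]. Here the escape of $s$ must also be controlled, and the identity $\dot s=|p|^2-H$ converts decay of $H$ into decay of the mean kinetic energy.

### C. Periodic contact potentials

Let $z_*=(q_*,p_*)$ be a nonconstant $T$-periodic solution of (4), where $\gamma$ is $T$-periodic. Its action and its total damping are

$$A=\int_0^T|p_*|^2dt=\oint p_*\cdot dq_*,\qquad \Lambda=\int_0^T\gamma\,dt.$$

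We say that a motion *approaches* $z_*$ if $z(t)-z_*(t+t_0)\to0$ for some $t_0$.

**Theorem 3 (Action quantization).**

*(a) If a solution of (1) approaches $z_*$ and $H(t)\to0$, then $\Gamma(s+A)-\Gamma(s)\to0$ as $s\to+\infty$.*

*(b) If $\Gamma$ has least period $\ell>0$ and a set of initial states of positive measure approaches $z_*$, then*

$$\oint p_*\cdot dq_*=m\ell\quad\text{for some integer }m\ge1. \tag{8}$$

**Proof.** (a) Take $t_0=0$. By (2), $\dot s$ is bounded and $s(t+T)-s(t)\to A>0$. Hence $s(t)\to+\infty$. For fixed $\delta\in(0,T)$,

$$s(t+T\pm\delta)-s(t)-A=\int_t^{t\pm\delta}|p_*|^2+o(1).$$

Since $p_*$ is periodic and vanishes on no interval, these two integrals have opposite signs and stay away from zero. The intermediate value theorem gives times $t'$ with $s(t')=s(t)+A$ and $t'-t\to T$. As $\Gamma=H-H_0$,

$$\Gamma(s(t)+A)-\Gamma(s(t))=H_0(z_*(t))-H_0(z_*(t'))+o(1)\to0.$$

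(b) Lemma 1 also holds on $\mathbb R^{2n}\times(\mathbb R/\ell\mathbb Z)$, where $s$ ranges over a compact set. Almost every state approaching $z_*$ is nonrecurrent, so the argument of Step 2 above gives (7) for at least one of them. Along that solution $\dot H$ is bounded, hence $H\to0$. By (a), the periodic function $\Gamma(s+A)-\Gamma(s)$ tends to zero, so it vanishes identically. Thus $A$ is a period of $\Gamma$. ∎

For periodic $\Gamma$, a *cycle* will mean a solution with nonconstant $z$ that is periodic when $s$ is taken modulo a period of $\Gamma$. The next lemma is an instance of the spectral pairing familiar in contact and conformal dynamics [5,14].

**Lemma 2.** *Let $n=1$. A cycle with $L=\oint D\,dt\ne0$ lies in $\{H=0\}$ and has Floquet multipliers $1,e^{-L},e^{-L}$.*

**Proof.** After one period $H$ is multiplied by $e^{-L}\neq1$, so $H=0$ on the cycle. Let $\Phi$ be the monodromy matrix at a point with $p\neq0$, where $dH\ne0$. Differentiating $H\circ\phi_t=e^{-\int_0^tD}H$ there gives $dH\circ\Phi=e^{-L}dH$. The flow direction supplies the distinct eigenvalue $1$. Liouville's formula gives $\det\Phi=e^{-2L}$, which determines the third eigenvalue. ∎

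We use two standard facts about a closed orbit whose nontrivial multipliers lie inside the unit circle. It attracts a neighbourhood exponentially, with asymptotic phase, and it persists under $C^1$-small changes of the vector field [15].

**Theorem 4 (Realization of limit cycles).** *Let $n=1$ and $\Lambda\neq0$. The following are equivalent.*

*(i) $\Lambda>0$.*

*(ii) For every $\varepsilon>0$, some trigonometric polynomial $\Gamma$ has an exponentially attracting cycle whose period is within $\varepsilon$ of $T$, and on which $(q,p,D(s))$ stays within $\varepsilon$ of $(q_*,p_*,\gamma)$ for one period.*

*Both nontrivial multipliers of these cycles tend to $e^{-\Lambda}$ as $\varepsilon\to0$.*

**Proof.** Under (ii), $\oint D\,dt\to\Lambda$. Lemma 2 then gives (i) and the statement about multipliers. Conversely, assume (i).

*Step 1: making the damping constant near turning points.* If $p_*(t_0)=0$, then $V'(q_*(t_0))\neq0$, since otherwise $z_*$ would be constant. The zeros of $p_*$ are therefore simple, and there are finitely many in each period.

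Consider one of them, placed at $t=0$. Let $\hat q$ solve (4) with the constant coefficient $\gamma(0)$ and with the same initial data as $q_*$. Since the velocity vanishes at $0$, both functions have second derivative $-V'(q_*(0))$ and third derivative $\gamma(0)V'(q_*(0))$ there. Thus the smooth function $\hat q-q_*$ is $O(t^4)$.

Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. For small $\delta>0$, put

$$q_\delta=q_*+\chi(t/\delta)(\hat q-q_*).$$

Make this change periodically at every turning time. Then $q_\delta$ is $T$-periodic and $\|q_\delta-q_*\|_{C^2}=O(\delta^2)$. Its velocity $p_\delta=\dot q_\delta$ has the same zeros as $p_*$. Away from those zeros define

$$\gamma_\delta=-\frac{\ddot q_\delta+V'(q_\delta)}{p_\delta}.$$

Within distance $\delta$ of a turning time $t_0$, this function equals $\gamma(t_0)$, so it extends smoothly across $t_0$. Beyond distance $2\delta$ from all turning times it equals $\gamma$. In between, $|p_\delta|$ is at least a constant times $\delta$, while

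$$(\gamma-\gamma_\delta)p_\delta=\ddot q_\delta+\gamma\dot q_\delta+V'(q_\delta)=O(\delta^2).$$

Hence $\gamma_\delta-\gamma=O(\delta)$ uniformly.

*Step 2: constructing the potential.* The function $\sigma(t)=\int_0^tp_\delta^2$ is an increasing homeomorphism of $\mathbb R$, and $\sigma(t+T)=\sigma(t)+A_\delta$ with $A_\delta=\sigma(T)$. Define an $A_\delta$-periodic function by

$$\Gamma_\delta(\sigma(t))=-H_0(q_\delta(t),p_\delta(t)).$$

The energy balance gives

$$\Gamma_\delta(\sigma(t))-\Gamma_\delta(0)=\int_0^t\gamma_\delta\,p_\delta^2\,dt'=\int_0^{\sigma(t)}\gamma_\delta(\sigma^{-1}(s))\,ds.$$

Thus $\Gamma_\delta'=\gamma_\delta\circ\sigma^{-1}$. The inverse $\sigma^{-1}$ is smooth except at the images of turning times, and near those points $\Gamma_\delta'$ is constant. Hence $\Gamma_\delta$ is smooth.

The curve $(q_\delta,p_\delta,\sigma)$ solves (1) with $H=0$. For small $\delta$ we have $\int_0^T\gamma_\delta>0$, so it is an exponentially attracting cycle by Lemma 2.

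*Step 3: trigonometric approximation.* The Fourier partial sums of $\Gamma_\delta$ converge in $C^2$. The corresponding vector fields converge in $C^1$ on compact subsets of $\mathbb R^2\times(\mathbb R/A_\delta\mathbb Z)$. The cycle persists, which proves (ii). ∎

The Van der Pol cycle satisfies (i), as a classical computation with Cherkas's function $W=q^2+p^2-1$ shows [16]. With $\gamma=\mu(q^2-1)$,

$$\dot W+2\gamma W=2\mu(q^2-1)^2.$$

Integration over a period gives $W(t)(e^{2\Lambda}-1)>0$ for every $t$. The balance $\oint\gamma p^2dt=0$ forces $q^2>1$, hence $W>0$, somewhere on the cycle. Therefore $\Lambda>0$.

Analytic contact potentials thus reproduce the shape, period and damping of this cycle to any accuracy, with an open basin of attraction. They also reproduce its planar Floquet multiplier, which is $e^{-\Lambda}$.

The error cannot be removed. Suppose a potential with bounded $\Gamma''$ generated the cycle exactly for all $t\geq0$. Then $H\to0$, and

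$$2\mu|qp|=|\dot D|\le\sup|\Gamma''|\,(p^2+|H|).$$

By periodicity, $2\mu|qp|\le\sup|\Gamma''|\,p^2$ on the cycle. This fails near a turning point.

The criterion also excludes some classical attractors. On the Rayleigh cycle, $\gamma=\mu(p^2/3-1)$, and the energy balance gives $\oint\gamma^2dt=-\mu\Lambda$. Hence $\Lambda<0$. Contact cycles that closely reproduce this motion and its damping are repelling.

## IV. Contact Duffing Oscillator

This section applies the preceding ideas to

$$V(q)=\tfrac12\omega_0^2q^2+\tfrac14\beta q^4,\qquad \omega_0>0,\quad\beta\ge0. \tag{9}$$

### A. Global stability for convex contact potentials

The quadratic potential $\lambda s+\alpha s^2$ gives negative damping for $s<-\lambda/2\alpha$. The mechanical energy is therefore not a Lyapunov function, and the monotone theory [6] does not apply. We use instead a virial quantity divided by $H$; for virial identities in contact mechanics, see [17]. The argument works in any dimension.

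**Theorem 5 (Almost global stability).** *Assume that $V(0)=0$ and $q\cdot\nabla V\ge2V>0$ for $q\neq0$. Let $\Gamma$ be convex with exactly two zeros $s_-<s_+$, and put $e_\pm=(0,0,s_\pm)$.*

*(a) Every bounded forward orbit other than the equilibrium $e_-$ converges to $e_+$.*

*(b) Suppose also that $V(q)/|q|^2\to\infty$ as $|q|\to\infty$, or that $\liminf_{|s|\to\infty}\Gamma(s)/s^2>0$. Then almost every solution exists for all $t\ge0$ and converges to $e_+$.*

**Proof.** Convexity gives $D(s_-)<0<D(s_+)$, so $\Gamma\to+\infty$ at both ends. The ratio $V(q)/|q|^2$ is nondecreasing along rays. Hence the sublevel sets of $H$ are compact.

Let $s_0$ minimize $\Gamma$, and put $c=-\Gamma(s_0)>0$. For $N=s-s_0-\frac12q\cdot p$, equations (1) give

$$\dot N+DN=\big[(s-s_0)\Gamma'(s)-\Gamma(s)\big]+\big[\tfrac12q\cdot\nabla V-V\big]. \tag{10}$$

The first bracket is at least $c$ by convexity, and the second is nonnegative. By (2), the function $G=N/H$ satisfies

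$$\dot G\ge c/H\qquad\text{on }\{H>0\}. \tag{11}$$

(a) Suppose first that a bounded forward orbit has convergent $s(t)$ and $\limsup H\le0$. On its invariant limit set, $0=\dot s=|p|^2-H$, so $p=0$ and $H=0$. Invariance gives $\nabla V=0$, hence $q=0$. Such an orbit therefore converges to $e_+$ or $e_-$.

If $H\le0$, then $s$ is nondecreasing by (2), so this observation applies. Moreover $s\ge s_-$, with equality only at $e_-$. Every other orbit in this region thus tends to $e_+$.

If $H>0$ on a bounded forward orbit, then (11) gives $G\to+\infty$. With $M=\sup|N|$ along the orbit, we have $1/H\ge G/M$, so $\dot G\ge cG/M$. Hence $G$ grows exponentially, and $H\le M/G$ decays exponentially.

The function $s(t)+\int_0^tH$ is now bounded and nondecreasing. Thus $s$ converges, and the observation applies again. Since $H\to0$, we have $\int_0^tD\to+\infty$. This excludes $e_-$, where $D<0$.

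(b) It suffices to show that $H$ is bounded along almost every forward orbit starting in a compact set $B\subset\{H>0\}$. By (11), no orbit spends more than

$$\tau=c^{-1}\,\max_BH\,\big(\max_BG-\min_BG\big)$$

units of time in $B$. Lemma 1 therefore applies.

For $R\in(0,\infty]$, let

$$g_{h,R}=|D(s)|\,\mathbf 1_{\{h\le H\le2h,\ |q|\le R\}}.$$

Since $\frac{d}{dt}\log H=-D$, an orbit with $|q|\le R$ and unbounded $H$ has $I_{g_{h,R}}\ge\log2$ for all large $h$. For fixed $z$, integration in $s$ over each of the two monotone branches of $\Gamma$ contributes at most $h$. Therefore

$$\int g_{h,R}\,d\nu\le2h^{-n}\operatorname{vol}\{z:H_0\le2h+c,\ |q|\le R\}. \tag{12}$$

If $V/|q|^2\to\infty$, this volume is $o(h^n)$ even for $R=\infty$, and Lemma 1 finishes the proof.

Under the other growth hypothesis, the right side of (12) is $O(h^{-n/2})$ for each finite $R$. It remains to show that $q$ is bounded on almost every orbit. In this case $H\ge a|x|^2$ for some $a>0$ and all large $|x|$. Put

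$$\tilde g_R=R^{-1}|p|\,\mathbf 1_{\{R\le|q|\le2R\}}.$$

For large $R$,

$$\int\tilde g_R\,d\nu\le\frac{1}{a^{n+1}R}\int_{R\le|q|\le2R}|x|^{-(2n+1)}dx.$$

The last integral is finite because $(p,s)$ has only $n+1$ components, and it is independent of $R$ by scaling. An orbit with unbounded $q$ has $I_{\tilde g_R}\ge1$ for all large $R$. By Lemma 1, such orbits start in a null subset of $B$. ∎

For (9) we have $qV'-2V=\beta q^4/2\ge0$. Thus, for all $\lambda,\alpha>0$, almost every solution of the unforced contact Duffing oscillator with $\Gamma=\lambda s+\alpha s^2$ converges to the origin. There are no nonconstant periodic orbits, invariant tori or compact chaotic sets. After a translation of $s$, the case $\beta=0$ proves the convergence observed in [10] for almost every initial state.

The exceptional set cannot be omitted. Solutions with $q=p=0$ and $s<-\lambda/\alpha$ blow up in finite time.

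Some growth hypothesis is also necessary in (b). Take $V=q^2/2$, and let $\Gamma(s)=b-s$ for all sufficiently negative $s$. In that range, identity (10) with $s_0$ replaced by $b$ gives $\dot N=N$, while $|qp|\le\mathrm{const}\,|z(0)|^2e^t$. An open set of states with very negative $N(0)$ therefore escapes to $s=-\infty$.

### B. Self-sustained oscillations for a sinusoidal contact potential

Fix $E>0$. Let $(q_0,p_0)$ be the conservative orbit of (9) with energy $E$, started at its right turning point. Denote its period by $T$ and its action by $A$, and put $\sigma(t)=\int_0^tp_0^2$.

**Theorem 6 (Self-sustained Duffing oscillator).** *Let $j\ge1$ be an integer, let $k=4\pi j/A$, and set*

$$\Gamma(s)=-E-\varepsilon\cos ks.$$

*For all sufficiently small $\varepsilon>0$, there is an exponentially attracting cycle whose projection is $O(\varepsilon)$-close to $\{H_0=E\}$ and whose action is exactly $A$. Its total damping is*

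$$\oint D\,dt=\varepsilon kc_j+O(\varepsilon^2),\qquad c_j=\int_0^T\cos k\sigma(t)\,dt>0.$$

**Proof.** We first show that $c_j>0$. The symmetries of the orbit give

$$\sigma(-t)=-\sigma(t),\qquad \sigma(t+T/2)=\sigma(t)+A/2.$$

Hence $\int_0^T\sin k\sigma\,dt=0$ and

$$c_j=4\int_0^{A/4}w(\sigma)\cos k\sigma\,d\sigma,\qquad w=p_0^{-2}.$$

On this quarter orbit $q_0$ decreases to zero and $|p_0|$ increases. Thus $-dw/d\sigma=2V'(q_0)/|p_0|^5$ is positive and strictly decreasing. Also $w=O(\sigma^{-2/3})$ as $\sigma\to0$, and $kA/4=\pi j$. Integration by parts therefore has no boundary terms, and

$$c_j=\frac4k\int_0^{A/4}\big(-w'(\sigma)\big)\sin k\sigma\,d\sigma.$$

The contributions of successive half-waves alternate in sign and strictly decrease in size. The first is positive, so $c_j>0$.

Now introduce action–angle variables $(I,\theta)$ for $H_0$, with $\theta=0$ on the half-axis $p=0$, $q>0$. On the invariant surface $H=0$ we have $H_0=E+\varepsilon\cos ks$, and $(\theta,s)$ are coordinates. Since $dA/dE=T$,

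$$2\pi I=A+\varepsilon T\cos ks+O(\varepsilon^2),\qquad \dot\theta=2\pi/T+O(\varepsilon).$$

The return map $P$ of the section $\theta=0$ is smooth in $(s,\varepsilon)$.

On $H=0$, orbits satisfy $ds=p\,dq$. The form $p\,dq-I\,d\theta$ is exact and vanishes along the half-axis. Hence

$$
\begin{aligned}
P(s)-s=\int_0^{2\pi}I\,d\theta
&=A+\varepsilon\int_0^T\cos\big(ks+k\sigma(t)\big)dt+O(\varepsilon^2)\\
&=A+\varepsilon c_j\cos ks+O(\varepsilon^2).
\end{aligned}
$$

Apply the implicit function theorem to the smooth function $(P(s)-s-A)/\varepsilon$. It gives $s_*=\pi/(2k)+O(\varepsilon)$ with $P(s_*)=s_*+A$. Since $A$ is a period of $\Gamma$, this orbit is a cycle of action $A$. Along it,

$$\oint D\,dt=\varepsilon k\int_0^T\sin\big(\tfrac\pi2+k\sigma(t)\big)dt+O(\varepsilon^2)=\varepsilon kc_j+O(\varepsilon^2)>0.$$

By Lemma 2, the cycle attracts exponentially in the full three-dimensional system. ∎

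The least period of this potential is $A/(2j)$, so the cycles realize every even value of $m$ in (8). For $\beta=0$ we have $k\sigma=j(2\omega_0t-\sin2\omega_0t)$, and Bessel's integral gives $c_j=TJ_j(j)$.

## V. Discussion

The identity $\dot s=|p|^2-H$ explains the contrast between the two Duffing models. As $H$ decays, the contact coordinate records the accumulated action, while $-\Gamma(s)$ tracks the mechanical energy. A persistent oscillation accumulates action without limit. The potential must then stay bounded as $s$ grows, and for a periodic oscillation it must asymptotically repeat once per cycle.

Several questions remain. Theorem 4 concerns one degree of freedom, where the mean damping determines both nontrivial multipliers. We have not determined whether periodic potentials produce strange attractors when $n\ge2$. Our results also do not cover the forced equations simulated in [11], where the force enters only the momentum equation and $\dot H=-DH$ no longer holds. Theorem 5 does show that the chaos reported there cannot occur without the forcing.

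## VI. Conclusion

A damping coefficient that depends only on the contact coordinate can reproduce any single sustained damped motion, but its attractors are tightly constrained. Potentials unbounded on the positive half-line admit no self-sustained attractor. Periodic potentials admit attracting cycles with quantized action, and in one degree of freedom these approximate every periodic motion with positive mean damping. For the Duffing oscillator, the quadratic potential brings almost every state to rest, whereas a suitable sinusoidal potential sustains an oscillation without external forcing.
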